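# 2D local conformal nets and their boundary conditions: the non-rational case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be a diffeomorphism covariant local net on $S^1$, not assumed rational or strongly additive. We show that every split local extension $\mathcal B_2\supset\mathcal A\otimes\mathcal A$ on 2D Minkowski space with the same stress-energy tensor, maximal or not, has a boundary condition with unique vacuum. The split extensions of $\mu$-index one correspond bijectively to admissible chiral extensions of $\mathcal A$, up to Morita equivalence after tensoring with type II$_1$ factors. The boundary conditions of $\mathcal B_2$ are the members of its class. This extends the classification of Bischoff, Kawahigashi and Longo to arbitrary conformal nets.

We also prove the Kong–Runkel theorem for split chiral extensions of any conformal net. Examples show that neither the II$_1$ factors nor the split assumptions can be omitted.

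## 1. Introduction

In algebraic quantum field theory, a two-dimensional conformal theory is a net of von Neumann algebras on Minkowski space. A boundary condition for it is a net on the half-plane $x>0$ with the same local structure. One wants to know whether boundary conditions exist and how different ones are related.

Both questions have been answered when the boundary preserves a completely rational chiral net $\mathcal A$. Longo and Rehren described boundary nets by non-local extensions $\mathcal B\supset\mathcal A$ and showed how to remove the boundary [LR04, LR09]. Carpi, Kawahigashi and Longo showed how to add one [CKL13]. Bischoff, Kawahigashi and Longo proved that maximal extensions $\mathcal B_2\supset\mathcal A\otimes\mathcal A$ correspond to Morita classes of chiral extensions, and boundary conditions to the members of a class [BKL15, Props. 6.7, 6.11]. Their proof uses the theorem of Kong and Runkel [KR08] that the full center is a complete Morita invariant in a modular tensor category.

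Rationality is a strong restriction. A general conformal boundary condition preserves only the Virasoro net, which is not rational for $c\ge1$ and not strongly additive for $c>1$. Discrete extensions of infinite index are constructed in [DG18, AGT23, Xu26]. The closest work to ours is that of Gui [Gu26]. For any conformal net he constructs the Cardy-type bulk and boundary theories, possibly without vacuum, and he proposes a general Kong–Runkel theorem as a problem. A largely conjectural approach to $c>1$ through quantum groups is given in [Ma26].

We treat an arbitrary conformal net $\mathcal A$ and extensions which need not be of finite index, discrete, or of Cardy type. A 2D extension is called *full* if it is split and has $\mu$-index one. For completely rational $\mathcal A$ this is the same as maximal [BKL15, Prop. 6.6]. Our results are the following.

- The boundary conditions of any 2D extension are described by the extreme points of a set of completely positive maps (Prop. 5.3). Every split 2D extension has one (Thm. 5.4). In particular, every split 2D conformal net with $c_L=c_R$ has a conformal boundary condition.
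- Two split chiral extensions are Morita equivalent if and only if their full centers are isomorphic (Thm. 4.7).
- **Main result (Thm. 6.4).** Full 2D extensions correspond to *stable* Morita classes of admissible chiral extensions, and boundary conditions to the members of a class. "Stable" allows tensoring with II$_1$ factors. The hyperfinite one suffices if $\mathcal A$ is strongly additive.
- With ordinary Morita equivalence the statement is false, already for $\mathcal A=\mathrm{Vir}_8$ (Ex. 6.6). A non-split 2D extension may have no boundary condition (Ex. 6.7).

Thus, for chiral extensions with unique vacuum, the statement proposed by Gui holds in the split case and fails in general.

Unlike [BKL15], we assume diffeomorphism covariance and not only Möbius covariance. Our boundary conditions need not have discrete energy spectrum. We do not decide whether every full extension of a Virasoro net has a split boundary condition.

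Sec. 2 fixes the setting and proves a density lemma which replaces finiteness of the index. Sec. 3 defines Morita equivalence without Q-systems, and Sec. 4 relates it to the full center. In Sec. 5 we add and remove the boundary. Sec. 6 contains the classification and the examples.

## 2. Preliminaries

Hilbert spaces and preduals are separable, and tensor products are spatial. We use standard results on modular theory, crossed products and direct integrals [Ta].

### 2.1. Conformal nets

Write $S^1=\mathbb R\cup\{\infty\}$. Intervals are open, non-empty and non-dense. We write $P'$ for the complementary interval and $P\Subset Q$ for $\bar P\subset Q$. The group of diffeomorphisms compactly supported in $P$ is $\mathrm{Diff}_c(P)$.

Throughout, $\mathcal A$ is a non-trivial diffeomorphism covariant local net on $S^1$, with vacuum $\Omega_0\in\mathcal H_0$ and vacuum state $\omega_0$. A representation is a compatible family of normal representations of the algebras $\mathcal A(P)$, $P\subset S^1$. We need the following facts.

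**(N1)** $\mathcal A$ is additive and Haag dual on $S^1$, and $\Omega_0$ is cyclic for every $\mathcal A(P)$. The modular group of $\mathcal A(P)$ is the one-parameter Möbius group $d^P_t$ preserving $P$ [GL96]. The net is split: if $P\Subset Q$, there is a type I factor between $\mathcal A(P)$ and $\mathcal A(Q)$ [MTW18].

**(N2)** Each $g\in\mathrm{Diff}_c(P)$ is implemented by a unitary $u(g)\in\mathcal A(P)$, unique up to a phase. The flow of a vector field $f\in C_c^\infty(P)$ is implemented by $e^{itT(f)}$, and $T(f)$ is bounded below if $f\ge0$ [FH05].

**(N3)** Every representation $\pi$ is covariant under a positive energy representation $U_\pi$ of the universal cover of the Möbius group. Each $g$ in this group factors as $g_1\cdots g_n$, with $g_i\in\mathrm{Diff}_c(P_i)$, in the universal cover of $\mathrm{Diff}(S^1)$. For any such factorization, $U_\pi(g)=\pi(u(g_1))\cdots\pi(u(g_n))$ up to a phase independent of $\pi$ [DFK04, We06, Gu21].

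**(N4)** A vector fixed by a parabolic one-parameter subgroup is $U_\pi$-invariant. If unitary groups satisfy $D(t)T(a)D(-t)=T(e^ta)$, then $D(t)\to0$ weakly, as $|t|\to\infty$, on the orthogonal complement of the $T$-fixed vectors. Hence dilations tend weakly to the projection $p_0$ onto the invariant vectors (cf. [GL96]).

Contracting $a\in\mathcal A(P)$ to a point gives the weak limit $\omega_0(a)1$. So for every invariant unit vector $\Omega$ of $U_\pi$, the map $a\Omega_0\mapsto\pi(a)\Omega$ is an isometric intertwiner. We use it to regard $\mathcal H_0$ as a subspace.

### 2.2. Extensions and boundary conditions

Double cones are written $O=I\times J$, with $t-x\in I$ and $t+x\in J$. Put $\mathcal A_2(O)=\mathcal A(I)\otimes\mathcal A(J)$. The set $\mathcal K_+$ consists of the double cones with $\bar I<\bar J$. For $O\in\mathcal K_+$, let $K_O$ be the gap between $I$ and $J$, and $L_O$ their convex hull.

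**Definition 2.1.** A *chiral extension* $\mathcal B\supset\mathcal A$ consists of a representation $\pi$ of $\mathcal A$ and an isotonous family of von Neumann algebras $\mathcal B(P)$, indexed by bounded intervals, such that:

1. $\pi(\mathcal A(P))\subset\mathcal B(P)\subset\pi(\mathcal A(P'))'$.
2. $\operatorname{Ad}\pi(u(g))\,\mathcal B(P)=\mathcal B(gP)$ for $g\in\mathrm{Diff}_c(\mathbb R)$.
3. The invariant vectors of $U_\pi$ are the multiples of one unit vector $\Omega$, which is cyclic and separating for each $\mathcal B(P)$.

**Definition 2.2.** A *2D extension* $\mathcal B_2\supset\mathcal A_2$ consists of commuting representations $\pi^\pm$ of $\mathcal A$ and an isotonous local net $\mathcal B_2$ on all double cones, such that:

1. $\mathcal B_2(I\times J)$ contains $\pi^+(\mathcal A(I))\vee\pi^-(\mathcal A(J))$ and commutes with $\pi^+(\mathcal A(I'))\vee\pi^-(\mathcal A(J'))$.
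2. $\operatorname{Ad}\big(\pi^+(u(g))\pi^-(u(h))\big)\,\mathcal B_2(I\times J)=\mathcal B_2(gI\times hJ)$ for $g,h\in\mathrm{Diff}_c(\mathbb R)$.
3. The vectors invariant under both $U_{\pi^\pm}$ are the multiples of one unit vector $\Omega_2$, which is cyclic for each $\mathcal B_2(O)$.

The split property of either kind of extension is defined as in (N1).

By condition 1, the action of a diffeomorphism on a local algebra depends only on its germ at the closure of the region. Suppose a path of Möbius transformations from $1$ to $g$ keeps $\bar P$ in $\mathbb R$. Then $g=hk$ with $h\in\mathrm{Diff}_c(\mathbb R)$ and $k\in\mathrm{Diff}_c(P')$. By (N3), both kinds of extension are therefore Möbius covariant with positive energy in the usual local sense.

In particular, $\mathcal B_2(I\times J)$ is a factor, and its modular group in the vacuum state $\omega_2$ is $d^I_t\times d^J_t$ [BGL93, KL04]. The vector $\Omega_2$ generates a copy of $\mathcal H_0\otimes\mathcal H_0$. It is separating, so we may identify $\mathcal A_2(O)$ with a subalgebra of $\mathcal B_2(O)$. By Haag duality, compression to $\mathcal H_0\otimes\mathcal H_0$ gives compatible normal conditional expectations $\varepsilon_O\colon\mathcal B_2(O)\to\mathcal A_2(O)$.

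**Definition 2.3.** A *boundary representation* of $\mathcal B_2$ consists of a representation $\pi$ of $\mathcal A$, a $U_\pi$-invariant unit vector $\Omega$, and compatible normal representations $\Phi_O$ of $\mathcal B_2(O)$, $O\in\mathcal K_+$, on the same space. Writing $\mathcal B_+(O)=\Phi_O(\mathcal B_2(O))$, we require:

1. $\Phi_O(a\otimes b)=\pi(a)\pi(b)$.
2. $\mathcal B_+(O)$ commutes with $\pi(\mathcal A(K_O))$ and $\pi(\mathcal A(L_O'))$.
3. $\Omega$ is cyclic for each $\mathcal B_+(O)$.

A *boundary condition* is the unitary equivalence class of a triple $(\pi,\mathcal B_+,\Omega)$ arising in this way with unique vacuum, that is, with $p_0$ of rank one.

### 2.3. Bulk systems

**Definition 2.4.** A *bulk system* is an isotonous local net $\mathcal Z$ on $\mathcal K_+$ with compatible normal unital embeddings $\mathcal A_2(O)\subset\mathcal Z(O)$, such that
$$\operatorname{Ad}(u(g)\otimes u(h))\,\mathcal Z(I\times J)=\mathcal Z(gI\times hJ)\tag{1}$$
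whenever $I\times J\subset\tilde I\times\tilde J\in\mathcal K_+$, $g\in\mathrm{Diff}_c(\tilde I)$ and $h\in\mathrm{Diff}_c(\tilde J)$. An *isomorphism* of bulk systems is a compatible family of isomorphisms of the local algebras which is the identity on $\mathcal A_2$.

The restriction of $\mathcal B_2$ to $\mathcal K_+$ is a bulk system, and each $\mathcal B_+$ is isomorphic to it. We record three consequences of the definition.

- If $P\subset\tilde I\setminus I$, then $\mathcal A(P)\otimes1$ commutes with $\mathcal Z(I\times J)$, because some $P\times J_1\in\mathcal K_+$ is spacelike to $I\times J$. The same holds in the second variable.
- $\mathcal Z(O)=\bigvee_{O_1\Subset O}\mathcal Z(O_1)$. To see this, apply (1) to flows compressing $\bar O$ into $O$.
- Suppose $O$ and $(g,h)O$ lie in $\mathcal K_+$, with $g,h\in\mathrm{Diff}_c(\mathbb R)$. Linear interpolation from the identity to $(g,h)$ keeps $O$ in $\mathcal K_+$. After subdivision, each step agrees near the current double cone with a pair as in (1). We call this *moving in small steps*.

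Moving in small steps shows that $\operatorname{Ad}\pi(u(g))\,\mathcal B_+(O)=\mathcal B_+(gO)$ in every boundary representation. Put
$$\mathcal B_+^{\rm gen}(P)=\bigvee_{L_O\subset P}\mathcal B_+(O).$$
This algebra contains $\pi(\mathcal A(P))$ by additivity. It commutes with $\mathcal B_+(O)$ when $P\subset K_O$, so $\Omega$ separates it. Thus $\mathcal B_+^{\rm gen}$ satisfies Definition 2.1, except possibly for uniqueness of the vacuum.

**Lemma 2.5.**

1. *The local algebras of a chiral extension are factors of type III$_1$.*
2. *Let $\mathcal B_2$ satisfy Definition 2.2, except possibly for uniqueness of $\Omega_2$. Let $D_\lambda$ be the scaling by $\lambda$ about a point of $O$, and let $b\in\mathcal B_2(O)$. As $\lambda\to0$, $D_\lambda(b)$ converges σ-weakly to a central element $z$ of $\mathcal B_2(O)$ with $z\Omega_2=p_0b\Omega_2$. Hence the vacuum is unique if $\mathcal B_2(O)$ is a factor, and then $z=\omega_2(b)1$.*

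*Proof.* (1) Borchers' theorem [Bo92] shows that $\Delta^{it}_{\mathcal B(P)}$ and $U_\pi(d_t^P)$ have the same commutation relations with the two parabolic subgroups fixing an endpoint of $P$. By (N4), the vacuum state has trivial centralizer. This forces a factor of type III$_1$ [Lo79].

(2) By (N4), applied in each variable, every weak limit point $z$ satisfies $z\Omega_2=p_0b\Omega_2$. Since $\Omega_2$ separates all local algebras, $z$ is unique and translation invariant. It is central by locality. ∎

The next lemma is a localized Reeh–Schlieder argument. It replaces [CKL13, Lemma 2.2], which needs finite index.

**Lemma 2.6.** *Let $\mathcal Z$ be a bulk system and $O_0\subset O=I\times J$. Then $\mathcal Z(O_0)\mathcal A_2(O)$ spans a σ-weakly dense subspace of $\mathcal Z(O)$.*

*Proof.* For $O_1\subset O$, let $X(O_1)$ be the closed span of $\mathcal Z(O_1)\mathcal A_2(O)$. Take $0\le f\in C_c^\infty(I)$ with flow $g_t$, and put $v_t=e^{itT(f)}\otimes1$. Let $z\in\mathcal Z(O_2)$ with $O_2\Subset O_1$, and let $a\in\mathcal A_2(O)$. For small $t$,
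$$v_tza=\operatorname{Ad}v_t(z)\,v_ta\in X(O_1).$$

Let $\varphi$ be a normal functional vanishing on $X(O_1)$. By (N2), $t\mapsto\varphi(v_tza)$ is the continuous boundary value of a holomorphic function on the upper half-plane. It vanishes near $0$, hence everywhere. Replacing $a$ by $v_t^*a$ gives $X((g_t,\mathrm{id})O_1)\subset X(O_1)$ for all real $t$. The same argument applies in the second variable.

Finitely many such flows move $O_0$ onto a double cone containing any given $O_2\Subset O$. So $X(O_0)$ contains all these $\mathcal Z(O_2)$, whose union is dense in $\mathcal Z(O)$. ∎

## 3. Morita equivalence for chiral extensions

For a chiral extension $\mathcal B$, write $M_s=\mathcal B((-s,s))$. Superscripts distinguish different extensions.

**Definition 3.1.** Let $Y_a,Y_b$ be factors. We write $\mathcal B_a\otimes Y_a\sim\mathcal B_b\otimes Y_b$ if, for some $r_0$, there are compatible isomorphisms
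$$\beta\colon M^a_s\otimes Y_a\to M^b_s\otimes Y_b\qquad(s\ge r_0)$$
which are the identity on $\mathcal A((-s,-r_0))$ and $\mathcal A((r_0,s))$. The extensions are *Morita equivalent* if this holds with $Y_a=Y_b=\mathbb C$. They are *stably Morita equivalent* if it holds with factors of type II$_1$.

Both are equivalence relations. The map $\beta$ intertwines diffeomorphisms supported outside $[-r_0,r_0]$. It therefore maps $\mathcal B_a(P)\otimes Y_a$ onto $\mathcal B_b(P)\otimes Y_b$ for all $P\Supset(-r_0,r_0)$. By covariance, the split property is a Morita invariant.

Type I factors are absorbed: $\mathcal B\otimes G\sim\mathcal B$ for $G$ of type I. Indeed, take isometries $w_i\in M_1$ with $\sum w_iw_i^*=1$ and send $x\otimes e_{ij}$ to $w_ixw_j^*$.

The following lemma identifies our notion with the formulation by boundary–boundary Haag duality proposed in [Gu26, Sec. 1].

**Lemma 3.2.** *$\mathcal B_a\sim\mathcal B_b$ holds if and only if there is a representation $\sigma$ of $\mathcal A$ together with compatible normal representations $\lambda_P$ of $\mathcal B_a(P)$ and $\rho_P$ of $\mathcal B_b(P)'$, extending $\sigma_P$ and $\sigma_{P'}$, whose images are mutual commutants.*

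*Proof.* Suppose these data are given. Since $(M^b_1)'$ is a type III factor, we may assume $\rho_{(-1,1)}=\mathrm{id}$. Then $\beta=\lambda_{(-s,s)}$, $s\ge1$, is a Morita equivalence.

Conversely, let $\lambda_P$ be the restriction of $\beta$, and put $\sigma=\beta\pi_a$ on bounded intervals. Choose $g\in\mathrm{Diff}_c(\mathbb R)$ with $g^{-1}P\Supset(-r_0,r_0)$ and set
$$\rho_P=\operatorname{Ad}\big(\sigma(u(g))\,\pi_b(u(g))^*\big).$$
Its image is the commutant of that of $\lambda_P$.

If $g'$ is another choice, then $g'^{-1}g=hk$, with $h$ supported outside $[-r_0,r_0]$ and $k\in\mathrm{Diff}_c(g^{-1}P)$. The two implementers of $h$ coincide, and both implementers of $k$ commute with $\mathcal B_b(g^{-1}P)'$. So $\rho_P$ is independent of $g$, and hence compatible with inclusions. Finally, $\rho_P\pi_b$ agrees with $\sigma$ on bounded subintervals of $P'$, so these maps extend $\sigma$ to $S^1$. ∎

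*Remark 3.3.* For completely rational $\mathcal A$ one recovers [BKL15, Def. 3.7]. By Prop. 3.9 there, categorical Morita equivalence means that the inclusion $\iota_b$ is, up to an isomorphism of the larger factors, a submorphism of $\iota_a\rho$ for a DHR endomorphism $\rho$. Such a submorphism can be chosen equal to $\iota_a$ outside a bounded interval. Conversely, $\beta$ yields the DHR endomorphism $\rho=\bar\iota_a\beta^{-1}\iota_b$, and $\beta^{-1}\iota_b\prec\iota_a\rho$. No proof below uses this remark.

## 4. The full center

### 4.1. Regular extensions

The *full center* of a chiral extension is the bulk system
$$Z(\mathcal B)(O)=\mathcal B(L_O)\cap\mathcal B(K_O)'.$$
This is the induced net of [LR04]. In the rational case it realizes the categorical full center [BKL15]. We put $O_{r,s}=(-s,-r)\times(r,s)$ and $Z_{r,s}=Z(\mathcal B)(O_{r,s})=M_s\cap M_r'$.

**Definition 4.1.** A bulk system $\mathcal Z$ is *full* if its algebras are factors and, for $O\Subset\tilde O$, the inclusion $\mathcal Z(O)\subset\mathcal Z(\tilde O)$ is split with
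$$\mathcal Z(\tilde O)\cap\mathcal Z(O)'=\mathcal Z(O_1)\vee\mathcal Z(O_2).$$
Here $O_1,O_2$ are the components of the spacelike complement of $O$ in $\tilde O$. A 2D extension is *full* if its bulk system is. A chiral extension $\mathcal B$ is *regular* if $Z(\mathcal B)$ is full and $Z(\mathcal B)^{\rm gen}=\mathcal B$.

The displayed identity is the condition of $\mu$-index one. By covariance it suffices to check fullness for $O_{r,s}\Subset O_{q,t}$.

**Lemma 4.2.** *Split chiral extensions are regular.*

*Proof.* Let $q<r<s<t$. The algebra $Z_{r,s}'=M_r\vee M_s'\cong M_r\otimes M_s'$ is a factor. The relative commutant of $M_q\otimes M_t'$ in it is $Z_{q,r}\otimes Z_{s,t}$, which is the required identity. Given type I factors $M_q\subset G_1\subset M_r$ and $M_s\subset G_2\subset M_t$, the type I factor $G_1'\cap G_2$ lies between $Z_{r,s}$ and $Z_{q,t}$.

The algebra $N=\bigcap_rM_r$ is normalized by the parabolic subgroup fixing $0$. On $\overline{N\Omega}$ this group commutes with the modular conjugation of $N$. The spectrum of its generator there is thus both symmetric and one-sided, so the generator vanishes. By (N4), $N=\mathbb C$. Therefore
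$$\Big(\bigvee_r Z_{r,s}\Big)'=\bigcap_r\,(M_r\otimes M_s')=M_s',$$
and $Z(\mathcal B)$ generates $\mathcal B$. ∎

We use type I factors to compute relative commutants, in the spirit of [Mü98].

**Lemma 4.3.** *Let $N_0\subset F\subset N_1$ and $N_2\subset F'$ be von Neumann algebras, with $F$ a type I factor. Then $N_0'\cap(N_1\vee N_2)=(N_0'\cap N_1)\vee N_2$.*

*Proof.* Factor the Hilbert space so that $N_1=F\otimes\tilde N_1$ and $N_2=1\otimes\tilde N_2$. Both sides equal $(N_0'\cap F)\otimes(\tilde N_1\vee\tilde N_2)$. ∎

**Proposition 4.4.** *Let $\mathcal B$ be a chiral extension and $\mathcal Y\subset Z(\mathcal B)$ a full bulk subsystem with $\mathcal Y^{\rm gen}=\mathcal B$. Then $\mathcal Y=Z(\mathcal B)$, and for $r<s<t$,*
$$M_t=M_s\vee Z_{r,t},\qquad M_t\cap Z_{r,s}'=M_r\vee Z_{s,t}\cong M_r\otimes Z_{s,t}.\tag{2}$$

*Proof.* Put $Y_{r,s}=\mathcal Y(O_{r,s})$. Moving in small steps shows that $\mathcal Y$ is $\mathrm{Diff}_c(\mathbb R)$-covariant. By additivity, $M_s\vee Y_{r,t}$ contains $\pi(\mathcal A((-t,t)))$. Since $\mathrm{Diff}_c((-t,t))$ is transitive on the double cones with $L_O\Subset(-t,t)$, it contains all the corresponding $\mathcal Y(O)$. Hence it equals $M_t$.

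Choose $p<q<r<s<s'<t$ and a type I factor $Y_{r,s}\subset F\subset Y_{q,s'}$. Lemma 4.3, with $N_1=Y_{p,t}$ and $N_2=M_q$, gives
$$M_t\cap Y_{r,s}'=M_q\vee Y_{p,r}\vee Y_{s,t}=M_r\vee Y_{s,t}.$$
This is a tensor product, because $Y_{s,t}\subset Y_{r,t+1}$ is split and $Y_{r,t+1}\subset M_r'$.

Now take $N_2=M_q\vee M_{s'}'$ instead. Then $N_1\vee N_2$ contains all of $\pi(\mathcal A)$ by additivity. By (N3) it contains the projection onto its cyclic vector $\Omega$, so it consists of all bounded operators. Lemma 4.3 gives
$$Y_{r,s}'=M_q\vee Y_{p,r}\vee Y_{s,t}\vee M_{s'}'\subset M_r\vee M_s'.$$
Thus $Z_{r,s}\subset Y_{r,s}$. ∎

### 4.2. The full center as a Morita invariant

**Proposition 4.5.** *If $\mathcal B_a\otimes Y_a\sim\mathcal B_b\otimes Y_b$ for some factors $Y_a,Y_b$, then $Z(\mathcal B_a)\cong Z(\mathcal B_b)$. For regular extensions the converse holds, with $r_0=4$ and $Y_a,Y_b$ of type III$_1$.*

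*Proof.* Taking relative commutants, $\beta$ maps $Z(\mathcal B_a)(O)$ onto $Z(\mathcal B_b)(O)$ whenever $K_O\Supset(-r_0,r_0)$. For general $O$, choose $g\in\mathrm{Diff}_c(\mathbb R)$ moving it into this position and use the map
$$\operatorname{Ad}\pi_b(u(g))^*\circ\beta\circ\operatorname{Ad}\pi_a(u(g)).$$
Near $\overline{gO}$, two choices of $g$ differ by a diffeomorphism supported outside $[-r_0,r_0]$, which $\beta$ intertwines. So these maps are independent of $g$ and form an isomorphism of bulk systems.

For the converse, identify the two full centers. Choose a type I factor $Z_{2,3}\subset F\subset Z_{1,4}$, and let $X$ be the factor $F\cap Z_{2,3}'$. In either extension, for $s\ge4$,
$$M_s\cap Z_{2,3}'\cong X\otimes(F'\cap M_s).$$
Let $w\in M_4$ be an isometry onto a minimal projection of $F$. Then $y\mapsto w^*yw$ is an isomorphism $F'\cap M_s\to M_s$ fixing $Z_{4,s}$ pointwise. Together with (2), this gives compatible isomorphisms
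$$\kappa\colon X\otimes M_s\to M_2\otimes Z_{3,s},\qquad\kappa(1\otimes z)=1\otimes z\quad(z\in Z_{4,s}).\tag{3}$$
Consequently
$$M^a_s\otimes(X\otimes M_2^b)\;\cong\;M_2^a\otimes M_2^b\otimes Z_{3,s}\;\cong\;M^b_s\otimes(X\otimes M_2^a),$$
compatibly in $s$ and identically on $Z_{4,s}$. The factors in parentheses are of type III$_1$, because the tensor product of a III$_1$ factor with any factor is of type III$_1$ [CT77]. ∎

**Proposition 4.6.** *Let $\mathcal B_a$ be split and $\mathcal B_a\otimes Y_a\sim\mathcal B_b\otimes Y_b$. Then $\mathcal B_b\sim\mathcal B_a\otimes S$ for a factor $S$ which is a tensor factor of some $M^b_s$. If $Y_a$ is semifinite, so is $S$. If $\mathcal B_b$ is split, $S$ is of type I.*

*Proof.* Use $\beta$ to write $N_s=M^a_s\otimes Y_a=M^b_s\otimes Y_b$ for $s\ge r:=r_0$. Choose a type I factor $M^a_r\subset G\subset M^a_{r+1}$. For $s\ge r+1$ put $C_s=G'\cap M^a_s$, which contains $Z_{r+1,s}$. Then
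$$M^a_s=G\otimes C_s,\qquad N_s=(G\otimes Y_a)\otimes C_s.$$
Since $Y_b\subset N_r\subset G\otimes Y_a$, we get
$$M^b_s=Y_b'\cap N_s=S\otimes C_s,\qquad S:=Y_b'\cap(G\otimes Y_a)\subset M^b_{r+1}.$$
So $S$ is a factor and $\mathcal B_b\sim\mathcal B_b\otimes G\sim\mathcal B_a\otimes S$.

Slice maps give a normal conditional expectation of $N_{r+2}$ onto $S$. The range of a normal conditional expectation on a semifinite algebra is semifinite, and likewise for type I [To59]. Restrict the expectation to $G\otimes Y_a$, respectively to a type I factor between $M^b_{r+1}$ and $M^b_{r+2}$. ∎

Lemma 4.2 and the last two propositions give the Kong–Runkel theorem without rationality.

**Theorem 4.7.** *Two split chiral extensions of a conformal net are Morita equivalent if and only if their full centers are isomorphic.*

## 5. Adding and removing the boundary

### 5.1. A common construction

The constructions in [CKL13] and [LR09] compose a conditional expectation with a state of $\mathcal A_2$. We extend both, and allow completely positive maps as in [BDG23]. Let $(\mathcal H_*,\Omega_*)$ be either $(\mathcal H_0\otimes\mathcal H_0,\Omega_0\otimes\Omega_0)$ or $(\mathcal H_0,\Omega_0)$. In the second case $\mathcal A_2(O)$ acts by $a\otimes b\mapsto ab$, which is normal by the split property.

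**Lemma 5.1.** *Let $\mathcal Z$ be a bulk system. Let $E_O\colon\mathcal Z(O)\to B(\mathcal H_*)$ be compatible normal completely positive maps extending the action of $\mathcal A_2(O)$. Then there are compatible normal representations $\Phi_O$ of $\mathcal Z(O)$ on one Hilbert space $\mathcal H\supset\mathcal H_*$, each a minimal Stinespring dilation of $E_O$. The vector $\Omega_*$ is cyclic for each of them.*

*Proof.* Let $\mathcal H_O$ be the Stinespring space, spanned by vectors $z\otimes\xi$ with
$$\langle z\otimes\xi,z'\otimes\xi'\rangle=\langle\xi,E_O(z^*z')\xi'\rangle.$$
As $E_O$ is multiplicative on $\mathcal A_2(O)$, we have $za\otimes\xi=z\otimes a\xi$ for $a\in\mathcal A_2(O)$. Hence $1\otimes\Omega_*$ is cyclic. By Lemma 2.6, the natural isometries $\mathcal H_{O_0}\to\mathcal H_O$ for $O_0\subset O$ are unitary.

It remains to identify these spaces consistently. For a bounded interval $K$, the double cones with $K_O\supset K$ form a directed set. Let $\mathcal H^K$ be the limit of their spaces. For $K\subset\tilde K$ there are compatible unitaries $\mathcal H^{\tilde K}\to\mathcal H^K$. Bounded intervals are directed too, so these unitaries identify all $\mathcal H^K$ with one space $\mathcal H$. The maps $\mathcal H_O\to\mathcal H^{K_O}=\mathcal H$ respect inclusions. ∎

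### 5.2. Adding the boundary

**Lemma 5.2.** *In a boundary representation, $\mathcal C=\bigcap_P\mathcal B_+^{\rm gen}(P)$ is abelian and commutes with $\mathcal B_+$ and $\pi(\mathcal A)$. Moreover $\overline{\mathcal C\Omega}=p_0\mathcal H$.*

*Proof.* The algebra $\mathcal B_+^{\rm gen}(P)$ commutes with $\pi(\mathcal A(P'))$, and with $\mathcal B_+(O)$ if $K_O=P$. This proves the first assertion, and (N3) gives $\mathcal C\Omega\subset p_0\mathcal H$.

Let $0\in P$ and $b\in\mathcal B_+^{\rm gen}(P)$. Let $z$ be a weak limit point of the contractions of $b$ to $0$. Then $z$ belongs to the algebra of every interval containing $0$, and $z\Omega=p_0b\Omega$. Since $\Omega$ is separating, $z$ is translation invariant. Hence $z\in\mathcal C$, and the vectors $p_0b\Omega$ are dense in $p_0\mathcal H$. ∎

Let $\mathcal E(\mathcal B_2)$ be the convex set of compatible families of normal completely positive maps
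$$E_O\colon\mathcal B_2(O)\to\mathcal A(L_O)\cap\mathcal A(K_O)',\qquad E_O(a\otimes b)=ab\qquad(O\in\mathcal K_+).$$
It is not empty, because the expectations $\varepsilon_O$ define an element.

**Proposition 5.3.** *For every 2D extension $\mathcal B_2$, compression to $\mathcal H_0$ gives a bijection between:*

1. *boundary representations of $\mathcal B_2$, up to unitary equivalence;*
2. *elements of $\mathcal E(\mathcal B_2)$.*

*The vacuum is unique exactly for the extreme points. So boundary conditions correspond to extreme points of $\mathcal E(\mathcal B_2)$ modulo automorphisms of the bulk system.*

*Proof.* By Haag duality, compression yields an element $E$ of $\mathcal E(\mathcal B_2)$, and $\Phi_O$ is its minimal dilation. If $P\subset S^1$ is disjoint from $I\cup J$, then necessarily
$$\pi_P(a)\,\Phi_O(z)\xi=\Phi_O(z)\,a\xi\qquad(a\in\mathcal A(P),\ \xi\in\mathcal H_0).\tag{4}$$
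So $E$ determines the boundary representation.

Conversely, apply Lemma 5.1 to a given $E$. Since $\mathcal A(P)$ commutes with the range of $E_O$, formula (4) defines a normal representation of $\mathcal A(P)$ commuting with $\Phi_O$. It does not change when $O$ shrinks. It therefore depends only on the component containing $O$ of the set
$$\{(p,q)\in\mathbb R^2:p<q,\ p,q\notin\bar P\}.$$

If $\infty\in\bar P$, there is one component. Otherwise there are three. In that case choose $\tilde O\in\mathcal K_+$ with $P\Subset\tilde I$. For $O\subset\tilde O$ with $I$ on either side of $P$, the element $a\otimes1$ commutes with $\mathcal B_2(O)$, so (4) gives $\pi_P(a)=\Phi_{\tilde O}(a\otimes1)$. This identifies two components. Taking $P\Subset\tilde J$ identifies the third with them.

Thus $\pi$ is a well-defined representation of $\mathcal A$, and the same computation proves condition 1 of Definition 2.3. Condition 2 follows from (4). The vector $\Omega=\Omega_0$ is cyclic by Lemma 5.1, and invariant because $\mathcal H_0$ is a vacuum subrepresentation.

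Suppose the vacuum is not unique. Then $\mathcal C$ contains a non-trivial projection $c$. The normalized compressions of $c\Phi_O$ and $(1-c)\Phi_O$ belong to $\mathcal E(\mathcal B_2)$ and decompose $E$. They differ from $E$ because $\Omega$ is cyclic and $c\Omega\notin\mathbb C\Omega$.

Suppose the vacuum is unique and $E=\frac12(E'+E'')$. The Stinespring form of $E'_O$ defines an operator $0\le T\le2$ on $\mathcal H$, independent of $O$. It commutes with all $\Phi_O$ and, by (4), with $\pi$. So $T\Omega$ is invariant, and equals $\Omega$. Cyclicity gives $T=1$, that is, $E'=E$. ∎

**Theorem 5.4.** *If $\mathcal B_2$ is split, every boundary representation is a direct integral of boundary representations with unique vacuum. In particular, $\mathcal B_2$ has a boundary condition.*

*Proof.* Write $\mathcal H=\int^\oplus\mathcal H_x\,d\nu(x)$ with diagonal algebra $\mathcal C$, and $\Omega=\int^\oplus\Omega_x\,d\nu(x)$ with unit vectors $\Omega_x$.

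We obtain local normality of the fibers as in [KLM01, App. C]. Let $N$ be one of the algebras $\mathcal B_2(O)$ or $\mathcal A(P)$. By the split property, its representation extends normally to a type I factor $F\supset N$ whose image commutes with $\mathcal C$. For almost every $x$, matrix units of $F$ decompose into matrix units with sum $1$. So the representation of $N$ is a direct integral of normal representations. These are unique up to a null set, as one sees on a countable σ-weakly dense subset.

Do this for all double cones and intervals with rational endpoints. Outside one null set, the fibers are compatible and satisfy conditions 1–3 of Definition 2.3 for these regions. Define $\Phi_{O,x}$ and $\pi_{P,x}$ for other regions by restriction. The conditions persist by inner continuity.

By (N3), $U_\pi(g)=\int^\oplus U_{\pi_x}(g)\,d\nu(x)$. Using a countable dense set of $g$, we see that $p_0$ is the integral of the corresponding projections in the fibers. Lemma 5.2 gives $p_0\mathcal H=\int^\oplus\mathbb C\Omega_x\,d\nu(x)$. So $\Omega_x$ is the unique vacuum almost everywhere. Finally, a boundary representation exists because $\mathcal E(\mathcal B_2)\neq\emptyset$. ∎

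A diffeomorphism covariant local net on Minkowski space with unique vacuum and $c_L=c_R=c$ is a 2D extension for $\mathcal A=\mathrm{Vir}_c$ (cf. [KL04]). If it is split, it therefore has a conformal boundary condition.

### 5.3. Removing the boundary

**Proposition 5.5.** *Restriction to $\mathcal K_+$ gives a bijection between:*

1. *2D extensions, up to unitary equivalence;*
2. *bulk systems of factors admitting compatible normal conditional expectations onto $\mathcal A_2$, up to isomorphism.*

*Proof.* Let $\mathcal Z$ be as in (2), and apply Lemma 5.1 with $\mathcal H_*=\mathcal H_0\otimes\mathcal H_0$. Define $\pi^+_P$ as in (4), letting $a\otimes1$ act on $\xi$ and using any $O\in\mathcal K_+$ with $I\cap P=\emptyset$. There are now at most two components, and they are identified as before. Define $\pi^-$ similarly.

For short intervals $P,Q$, one double cone serves for both $\pi_P^+$ and $\pi_Q^-$, so these commute. By additivity, $\pi^+$ and $\pi^-$ commute. The algebras $\Phi_O(\mathcal Z(O))$ satisfy condition 1 of Definition 2.2. Set
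$$\mathcal B_2((g,h)O)=\operatorname{Ad}\big(\pi^+(u(g))\pi^-(u(h))\big)\,\Phi_O(\mathcal Z(O)).$$
Moving in small steps shows that this is well defined and extends $\Phi(\mathcal Z)$. Any two double cones can be moved simultaneously into $\mathcal K_+$, which gives isotony and locality. The vector $\Omega_*$ is invariant, and by translation covariance it is cyclic for every local algebra. It is the unique vacuum by Lemma 2.5. Each $\Phi_O$ is faithful, since $\mathcal Z(O)$ is a factor.

For injectivity, note that the contractions $D_\lambda$ of $\mathcal B_2(O)$ are implemented in $\mathcal A_2(\tilde O)$ if $O\Subset\tilde O$. By Lemma 2.5, the bulk system thus determines $\omega_2$, and hence $\varepsilon_O$. The construction above, applied to $\varepsilon_O$, returns $\mathcal B_2$ through the unitary $z\otimes\xi\mapsto z\xi$. ∎

## 6. Full 2D nets and their boundary conditions

### 6.1. Reduction to type II$_1$

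**Definition 6.1.** A chiral extension $\mathcal B$ is *admissible* if it is regular and $Z(\mathcal B)$ admits compatible normal conditional expectations onto $\mathcal A_2$.

For split extensions only the second condition needs checking. By Proposition 5.5, it says that the bulk theory has a vacuum.

Write $d_t=d_t^{(-6,6)}$. For fixed $t$, choose $g$ supported in $(-7,-5)\cup(5,7)$ with the same germs as $d_t$ at $\pm6$. Let $\alpha$ be conjugation by $u(g)\in\mathcal A_2(O_{5,7})$. Near $[-6,6]$ we have $d_t=kg$ with $k\in\mathrm{Diff}_c((-6,6))$. Therefore
$$\operatorname{Ad}U_\pi(d_t)=\operatorname{Ad}\pi(u(k))\circ\alpha\quad\text{on }M_6.\tag{5}$$
For $r$ close to $6$, this automorphism agrees with $\alpha$ on $Z_{r,6}$.

**Proposition 6.2.** *If $\mathcal B$ is admissible, the modular group of $(M_6,\Omega)$ is $\operatorname{Ad}U_\pi(d_t)$.*

*Proof.* As in [LR04, Sec. 3], consider $V=\Delta^{it}U_\pi(d_t)^*$. By Borchers' theorem it commutes with two parabolic subgroups, hence with $U_\pi$. So $\gamma=\operatorname{Ad}V$ preserves every $\mathcal B(P)$ and every $Z_{r,s}$. Compression to $\mathcal H_0$ is a vacuum preserving expectation of $M_6$ onto $\mathcal A((-6,6))$. By Takesaki's theorem and (N1), $\gamma$ fixes $\pi(\mathcal A)$ pointwise. We must show $V=1$.

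Identify $Z(\mathcal B)$ with the restriction of a 2D extension $\mathcal B_2$. Choose a pair of diffeomorphisms mapping $(-6,6)\times(-6,6)$ onto $O_{3,6}$, the first equal to the identity near $-6$ and the second near $6$. This pair transports $\omega_2$ to a faithful normal state on $Z_{3,6}$. Its modular automorphism at time $t$ agrees with $\alpha$ on $Z_{r,6}$ for $r$ close to $6$. The modular automorphism of $M_6$ agrees there with $\gamma\alpha$.

Now compare product states on the two sides of (3), with $s=6$. Connes' cocycle theorem gives a unitary $v\in X\otimes M_6$ and a number $r'\in(5,6)$ such that
$$v(1\otimes z)v^*=1\otimes\gamma(z)\qquad(z\in Z_{r',6}).$$
Since $v$ commutes with $1\otimes Z_{6,7}$,
$$v\,(1\otimes zy)=(1\otimes\gamma(z)y)\,v\qquad(z\in Z_{r',6},\ y\in Z_{6,7}).$$

Let $D_\lambda$ contract to the common corner of $O_{r',6}$ and $O_{6,7}$, which is a point of $O_{r',7}$. It maps each of the two algebras into itself. It commutes with $\gamma$, because it is implemented in $\mathcal A_2(O_{4,8})$. Replace $z,y$ by $D_\lambda(z),D_\lambda(y)$ and let $\lambda\to0$. Lemma 2.5 gives $\omega_2(zy)=\omega_2(\gamma(z)y)$. Since $\Omega_2$ is cyclic for $Z_{6,7}$ and separating for $Z_{r',6}$, we get $\gamma(z)=z$.

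Finally, Lemma 2.6 shows that $\overline{Z(\mathcal B)(O)\Omega}=\overline{Z(\mathcal B)(O)\mathcal H_0}$ does not depend on $O$. It is therefore invariant under $Z(\mathcal B)^{\rm gen}=\mathcal B$. So $\Omega$ is cyclic for every $Z(\mathcal B)(O)$, and $V=1$. ∎

**Proposition 6.3.** *Admissible extensions with isomorphic full centers are stably Morita equivalent. If $\mathcal A$ is strongly additive, their local algebras are injective and $\mathcal B_a\otimes R\sim\mathcal B_b\otimes R$, where $R$ is the hyperfinite II$_1$ factor.*

*Proof.* By Proposition 4.5 we may write $N_s=M^a_s\otimes Y_a=M^b_s\otimes Y_b$ for $s\ge4$, with $Y_a,Y_b$ of type III$_1$. Choose faithful normal states on $Y_a$ and $Y_b$, and put
$$\theta^a_t=\mathrm{id}\otimes\sigma^{Y_a}_t,\qquad\theta^b_t=\mathrm{id}\otimes\sigma^{Y_b}_t.$$
Both flows preserve every $N_s$ and fix $Z_{4,s}$ pointwise.

The automorphism $\alpha$ is the same in both descriptions of $N_6$. By (5) and Proposition 6.2, both $\alpha\theta^a_t$ and $\alpha\theta^b_t$ are modular automorphisms of $N_6$ at time $t$, up to inner automorphisms. So $\theta_t^a=\operatorname{Ad}w_t\circ\theta^b_t$ on $N_6$ for a unitary $w_t\in N_6$.

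This unitary commutes with $Z_{4,6}$, so by (2) it lies in $N_4\vee Z_{6,7}\cong N_4\otimes Z_{6,7}$. It also commutes with the factor $Z_{6,7}$, so $w_t\in N_4$. Since $N_s=N_6\vee Z_{4,s}$ for $s\ge6$, the relation $\theta_t^a=\operatorname{Ad}w_t\circ\theta^b_t$ holds on every $N_s$.

The $w_t$ are unique up to phases and can be chosen to be Borel in $t$. Scalar Borel 2-cocycles on $\mathbb R$ are coboundaries, and Borel unitary 1-cocycles are continuous. So we may assume that $w$ is a continuous $\theta^b$-cocycle. It induces compatible isomorphisms $N_s\rtimes_{\theta^a}\mathbb R\to N_s\rtimes_{\theta^b}\mathbb R$ fixing $N_s$. This means
$$\mathcal B_a\otimes(Y_a\rtimes_\sigma\mathbb R)\sim\mathcal B_b\otimes(Y_b\rtimes_\sigma\mathbb R).$$
The continuous core of a III$_1$ factor is a II$_\infty$ factor, that is, a II$_1$ factor tensored with $B(\ell^2)$. Absorbing $B(\ell^2)$ proves the first claim.

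Let $\mathcal A$ be strongly additive. Then $\bigvee_rZ_{r,s}$ contains $\pi(\mathcal A((-s,s)))$, so it equals $M_s$ by the first step in the proof of Proposition 4.4. By the split property of the full center, $M_s$ and $Z_{2,3}$ are generated by increasing sequences of type I factors. They are therefore injective. So are $X$, the factors $Y_a=X\otimes M_2^b$ and $Y_b=X\otimes M_2^a$, and their cores. Every injective II$_1$ factor is isomorphic to $R$ [Co76]. ∎

### 6.2. Classification

**Theorem 6.4.** *Let $\mathcal A$ be any conformal net. The full center gives a one-to-one correspondence between:*

1. *admissible chiral extensions $\mathcal B\supset\mathcal A$, up to stable Morita equivalence;*
2. *full 2D extensions $\mathcal B_2\supset\mathcal A\otimes\mathcal A$, up to unitary equivalence.*

*For a full $\mathcal B_2$, the following hold.*

**(a)** *The map $\mathcal B_+\mapsto\mathcal B_+^{\rm gen}$ is a bijection from the boundary conditions of $\mathcal B_2$ onto the members of the corresponding class, taken up to unitary equivalence. Its inverse is $Z$.*

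**(b)** *Suppose some member $\mathcal B$ is split. Then the split members are exactly the chiral extensions Morita equivalent to $\mathcal B$. Every other member $\mathcal B_b$ satisfies $\mathcal B_b\sim\mathcal B\otimes S$ for a II$_1$ factor $S$.*

**(c)** *If $\mathcal A$ is strongly additive, all these II$_1$ factors can be taken to be $R$. In the situation of (b) there are then at most two Morita classes of boundary conditions.*

*Proof.* By Proposition 5.5, an admissible $\mathcal B$ determines a unique full $\mathcal B_2$ with bulk system $Z(\mathcal B)$. By Propositions 4.5 and 6.3, the induced map on stable classes is well defined and injective. The vacuum is cyclic for each $Z(\mathcal B)(O)$, as shown at the end of the proof of Proposition 6.2. So $Z(\mathcal B)$ is a boundary condition of $\mathcal B_2$, and it generates $\mathcal B$.

Conversely, let $\mathcal B_+$ be a boundary condition of a full $\mathcal B_2$. Proposition 4.4 gives $Z(\mathcal B_+^{\rm gen})=\mathcal B_+$. So $\mathcal B_+^{\rm gen}$ is admissible and is mapped to $\mathcal B_2$. By Theorem 5.4 such a $\mathcal B_+$ exists. This proves surjectivity and (a).

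An extension Morita equivalent to a split member $\mathcal B$ is split and has an isomorphic full center, so it is a member. Proposition 4.6 gives $\mathcal B_b\sim\mathcal B\otimes S$ for every member $\mathcal B_b$, with $S$ semifinite. The factor $S$ is of type I exactly when $\mathcal B_b$ is split. Absorbing type I factors proves (b).

Part (c) follows from Proposition 6.3, since $S$ is a tensor factor of the injective factor $M^b_s$. ∎

*Remark 6.5.* If $\mathcal A$ is completely rational, all chiral extensions have finite index and are split and admissible [LR04, CKL13]. Stable Morita equivalence then reduces to Morita equivalence by Theorem 4.7. For diffeomorphism covariant nets we recover the correspondence (1)↔(3) of [BKL15, Prop. 6.7] and the correspondence (1)↔(2) of [BKL15, Prop. 6.11].

### 6.3. Examples

Let $\mathcal U_n$ be the net of $n$ abelian currents, generated by Weyl operators $W(f)$. It is strongly additive [BS90]. Each $m\in C_c^\infty(\mathbb R,\mathbb R^n)$ defines a localized automorphism
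$$\rho_m(W(f))=e^{i\int\langle m,f\rangle}W(f)$$
of charge $\int m$. Two of these are equivalent exactly when their charges agree, and then a Weyl operator intertwines them. On a fixed bounded interval, $\rho_m=\operatorname{Ad}W(F_m)$ with $F_m$ linear in $m$ [BMT88].

**Example 6.6 (the II$_1$ factors are needed).** Let $\mathcal V\supset\mathcal U_8$ be the net of the $E_8$ lattice $\Lambda$. It is split, has $\mu$-index one, and shares its stress-energy tensor with $\mathcal U_8$. If $m$ is supported in $I$ and has charge in $\Lambda$, then a unitary in $\mathcal V(I)$ implements $\rho_m$ [DX06].

Choose $\vartheta\in O(8)$ with $\vartheta\Lambda\not\subset\mathbb Q\Lambda$. The group $\Gamma=\Lambda+\vartheta\Lambda$ is then not discrete. Regard $\mathcal B_2=\mathcal V\otimes\mathcal V$ as a full 2D extension for $\mathcal A=\mathcal U_8$, with the second embedding rotated so that its charges form $\vartheta\Lambda$. Boundary conditions exist by Theorem 5.4. Take any one and put $\mathcal B=\mathcal B_+^{\rm gen}$. We claim that $\mathcal B$ is not split.

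Fix $\chi\in C_c^\infty((-1,1))$ with $\int\chi=1$. For each $q\in\Gamma$ there is a unitary $\psi_q\in M_1$ implementing $\rho_{q\chi}$. Indeed, a product of two lattice unitaries in $\mathcal B_+(O)$ implements an automorphism of charge $q$. This can be checked on the sides of all $\tilde O\supset O$, which cover $\mathbb R$. A Weyl operator then adjusts the profile.

Take distinct $q_n\in\Gamma$ with $q_n\to0$, and write $\psi_n=\psi_{q_n}$. The vectors $\psi_n\Omega$ lie in inequivalent sectors, so they are orthogonal. Since $\Omega$ is separating, $\psi_n\to0$ weakly.

By strong additivity, $\mathcal A((-2,2))'\cap M_2$ commutes with all of $\pi(\mathcal A)$, so it is trivial by uniqueness of the vacuum. The normal conditional expectation of $M_2$ onto $\mathcal A((-2,2))$ is therefore unique, and commutes with $\operatorname{Ad}\psi_n$. For the vacuum state $\omega$ this gives
$$\|\omega\circ\operatorname{Ad}\psi_n^*-\omega\|_{M_2}=\|\omega_0\circ\rho_{q_n\chi}^{-1}-\omega_0\|_{\mathcal A((-2,2))}\longrightarrow0.$$

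Suppose there were a type I factor $M_1\subset F\subset M_2$, and let $d$ be the density matrix of $\omega|_F$. Then $\psi_nd\psi_n^*\to d$ in trace norm. But $d$ is compact and $\psi_n\to0$ weakly, so $\psi_nd\psi_n^*\to0$ weakly. This contradiction proves the claim. So a full 2D extension need not come from any split chiral extension.

Now keep only the subnet $\mathrm{Vir}_8\subset\mathcal U_8$, which $\vartheta$ fixes. Then $\mathcal B_+$ is a boundary condition of $\mathcal V\otimes\mathcal V\supset\mathrm{Vir}_8\otimes\mathrm{Vir}_8$. So is $O\mapsto\mathcal V(I)\vee\mathcal V(J)$, which generates the split extension $\mathcal V$. Thus $\mathcal B$ and $\mathcal V$ are admissible extensions of $\mathrm{Vir}_8$ with isomorphic full centers, and they are not Morita equivalent.

**Example 6.7 (existence needs the split property).** Let $\mathcal A=\mathcal U_1$. For $O\in\mathcal K_+$, choose $f\in C_c^\infty(L_O)$ equal to $1$ near $\bar K_O$. On $\mathcal H_0\otimes\ell^2(\mathbb Q)$, let $\mathcal Z(O)$ be generated by $(\mathcal A(I)\vee\mathcal A(J))\otimes1$ and the unitaries
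$$\psi_q=W(qf)\otimes\lambda_q\qquad(q\in\mathbb Q),$$
where $\lambda$ is the regular representation. This algebra does not depend on $f$. Since $W(qf)\in\mathcal A(L_O)\cap\mathcal A(K_O)'$, we obtain a bulk system.

Slicing with $\delta_0$ gives compatible faithful normal expectations onto $\mathcal A_2$ and identifies $\mathcal Z(O)$ with $\mathcal A_2(O)\rtimes\mathbb Q$. For $q\ne0$, the action on $\mathcal A(I)$ has non-zero charge, so it is outer by strong additivity. Hence $\mathcal Z(O)$ is a factor, and Proposition 5.5 produces a 2D extension $\mathcal B_2$. Non-split 2D conformal nets were exhibited earlier in [MTW18].

Suppose $\mathcal B_2$ had a boundary condition, and take $\tilde O\Supset O$. The unitary $\Phi_O(\psi_q)\pi(W(qf))^*$ commutes with the chiral algebras of $\tilde I$, $\tilde J$, $K_O$ and $L_O'$. By additivity and (N3) it commutes with $U_\pi$, so it maps $\Omega$ to a multiple of $\Omega$. Therefore
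$$|\langle\Omega,\Phi_O(\psi_{1/n})\Omega\rangle|=|\omega_0(W(f/n))|\longrightarrow1.$$
But $\psi_{1/n}\to0$ σ-weakly in $\mathcal Z(O)$, contradicting the normality of $\Phi_O$. So $\mathcal B_2$ has no boundary condition preserving $\mathcal A$.
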